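\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemma}{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}

\title{On Poissonian correlations up to order $d+2$ for dilated integer sequences in dimension $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich showed that a logarithmic saving in the additive energy of an integer sequence $(a_n)$ gives Poissonian pair correlations of $(\{a_n\ba\})$ for almost all $\ba\in\RR^d$. We prove that, for $d\ge4$, a saving of a sufficiently large power of the logarithm gives Poissonian correlations of every order $k\le d+2$, almost everywhere and in the mean. For $d=3$ we obtain all orders $k\le4$.

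For convergence in the mean the order $d+2$ is best possible: at order $d+3$ it can fail even if the energy has the smallest possible order of magnitude. We also show that no fixed power of the logarithm gives all orders almost everywhere.
\end{abstract}

\section{Introduction and statement of results}

The correlations of a sequence compare its points, at the scale of their mean spacing, with independent random points. For dilated integer sequences, the metric theory of pair correlations goes back to Rudnick and Sarnak \cite{RS}. Aistleitner, Larcher and Lewko \cite{ALL} and Bloom and Walker \cite{BW} gave criteria in terms of the additive energy
\[
E(A):=\#\{(a_1,a_2,a_3,a_4)\in A^4: a_1+a_2=a_3+a_4\}.
\]

Let $d\ge2$ and $\TT^d:=\RR^d/\ZZ^d$, and write $\|\bx\|_\infty$ for the distance from $\bx$ to $\ZZ^d$ in the supremum norm. For a sequence $(\bx_n)$ in $[0,1)^d$, an integer $k\ge2$ and a compactly supported function $f$ on $(\RR^d)^{k-1}$, put
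\[
R_{k,N}(f):=\frac1N\sum_{\substack{n_1,\dots,n_k\le N\\ \text{distinct}}}\ \sum_{p_1,\dots,p_{k-1}\in\ZZ^d}
f\Big(\big(N^{1/d}(\bx_{n_i}-\bx_{n_k}+p_i)\big)_{i<k}\Big).
\]
The sequence has \emph{Poissonian correlations of order $k$} if $R_{k,N}(f)\to\int f$ for every continuous $f$ of compact support. For $k=2$ this implies the pair correlation property introduced in \cite{HKLSU}, and its analogue for any other norm.

From now on $(a_n)$ is a strictly increasing sequence of integers, $A_N$ is the set of its first $N$ terms, and $R_{k,N}(f,\ba)$ refers to $\bx_n=\{a_n\ba\}$. The metric theorem of Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich \cite{HKLSU} reads as follows.

\begin{theo}\label{TH:A}
If $E(A_N)=O(N^3/(\log N)^C)$ for some $C>1$, then $(\{a_n\ba\})$ has Poissonian pair correlations with respect to the supremum norm for almost all $\ba\in\RR^d$.
\end{theo}

The first version of \cite{HKLSU} has an unspecified constant $C$, and the range $C>1$ is that of the published version. Bera, Das and Mukhopadhyay \cite{BDM,BDM2} treated the Euclidean norm, different sequences in different coordinates, and real sequences. All of these results concern $k=2$. In dimension one, higher orders are known for special sequences, such as lacunary sequences \cite{RZ} and, by Lutsko, Rome and Technau \cite{LRT}, monomials of degree greater than $(2k)^{4k}$. Negative results in terms of the energy are given in \cite{HZ}.

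Our main result is that an energy condition alone controls many more orders. Put
\[
k_3:=4,\qquad k_d:=d+2\quad\text{for } d\ge4 .
\]

\begin{theorem}\label{TH:ae}
For every $d\ge3$ there is a constant $C=C(d)$ with the following property. If
\[
E(A_N)=O\left(\frac{N^3}{(\log N)^C}\right),
\]
then for almost all $\ba\in\RR^d$ the sequence $(\{a_n\ba\})$ has Poissonian correlations of all orders $2\le k\le k_d$.
\end{theorem}

This applies, for instance, to $a_n=n^2$ and to all higher powers. We deduce it from a quantitative statement on convergence in the mean.

\begin{theorem}\label{TH:mean}
For every $d\ge3$ there are $C_0,c_0>0$ with the following property. Let $2\le k\le k_d$, and let $f$ be Lipschitz with compact support. If $N\ge3$ and $E(A_N)\le N^3/(\log N)^{C_0}$, then
\[
\int_{\TT^d}\Big|R_{k,N}(f,\ba)-\int f\Big|\,d\ba\ll_{d,f}\left(\frac{E(A_N)}{N^3}\right)^{c_0}.
\]
\end{theorem}

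For $d\ge4$ the range of $k$ in Theorem \ref{TH:mean} is best possible. Since always $E(A_N)\ge N^2$, the next result shows that no assumption on the order of magnitude of the energy can extend it.

\begin{theorem}\label{TH:sharp}
There is a sequence with $E(A_N)=O(N^2)$ such that, for all $d\ge2$ and $k\ge d+3$, some Lipschitz function $f$ of compact support satisfies
\[
\liminf_{N\to\infty}\int_{\TT^d}R_{k,N}(f,\ba)\,d\ba>\int f .
\]
\end{theorem}

The exponent in Theorem \ref{TH:ae} has to be larger than the one in Theorem \ref{TH:A}.

\begin{theorem}\label{TH:C}
Let $d,k\ge2$. There is a sequence with
\[
E(A_N)=O\big(N^3(\log N)^{-2(k-1)/(d+1)}\big)
\]
such that, for almost all $\ba\in\RR^d$, the sequence $(\{a_n\ba\})$ does not have Poissonian correlations of order $k$.
\end{theorem}

Thus $C(d)>2$ for $d\ge4$, and no fixed exponent gives all orders. We do not determine the best value of $C(d)$. We also leave open the cases $(d,k)=(2,3),(2,4),(3,5)$, and whether Theorem \ref{TH:ae} holds for $k\ge d+3$ with $C$ depending on $k$.

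Theorem \ref{TH:A} rests on a variance bound, and no such bound exists in our range. Indeed, let $f\ge0$ equal $1$ near the origin, and let $A_N$ contain a progression of length $\ell\ge k$ and difference $t$. The set on which $\|t\ba\|_\infty\ll N^{-1/d}/\ell$ contributes $\gg\ell^{2k-d}N^{-3}$ to $\int R_{k,N}^2$. Our hypothesis allows $\ell=N^{1-o(1)}$, so the variance may be unbounded as soon as $k>(d+3)/2$.

We therefore compute only the expectation at order $k$, and obtain concentration by induction on $k$. The induction pulls configurations of points back along endomorphisms of $\TT^d$ of prime degree. Many different endomorphisms leave most of the points in the same small sets and move the others to pairwise disjoint sets. The lower orders then give a Bessel-type inequality. This argument was suggested by the rigidity theorem of Fr\k{a}czyk and Machado \cite{FM} for affine invariant random sets, and by Knudsen's use of division by primes in linear hashing \cite{K}. No result of those two papers is used.

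\section{Proof of Theorem \ref{TH:ae}}

We assume Theorem \ref{TH:mean} and take $C>\max(C_0,3/c_0)$. Along $N_i:=\lceil\exp\sqrt i\,\rceil$ the integral in Theorem \ref{TH:mean} is $O(i^{-3/2})$, which is summable. Hence $R_{k,N_i}(f,\ba)\to\int f$ for almost all $\ba$, simultaneously for any countable family of Lipschitz functions of compact support. Approximating from above and below, we get a set of full measure on which this holds for all continuous $f$ of compact support.

Let $f\ge0$ and $0<\eps<1/2$. Denote by $f_-(y)$ and $f_+(y)$ the minimum and the maximum of $f(sy)$ over $|s-1|\le\eps$. Since $N_{i+1}/N_i\to1$, for large $i$ and $N_i\le N\le N_{i+1}$ we have
\[
N_iR_{k,N_i}(f_-,\ba)\le NR_{k,N}(f,\ba)\le N_{i+1}R_{k,N_{i+1}}(f_+,\ba).
\]
Letting $i\to\infty$ and then $\eps\to0$ proves the theorem. \hfill$\square$

\section{Proof of Theorem \ref{TH:mean}}

We write
\[
A:=A_N,\qquad \eta:=E(A)/N^3\in[1/N,1],\qquad \delta:=N^{-1/d}.
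\]
In this section the letters $a,a_i$ denote arbitrary elements of $A$. Implied constants depend only on $d$ unless indicated otherwise. The same holds for the positive constants $b$ and $c$, which may change from one occurrence to the next. We use $|\cdot|$ for the Euclidean norm and its operator norm. Put $e(x):=\exp(2\pi ix)$, $\widehat A(x):=\sum_ae(ax)$ and $r(u):=\#\{(a,a'):a-a'=u\}$.

We need three known facts. First, Bloom and Walker \cite[Theorem 4]{BW} bound the sum below by $(\log N)^{O(1)}\exp\big(O(\sqrt{\log(1/\eta)\log\log N})\big)E(A)$. By the inequality of arithmetic and geometric means, this gives
\begin{equation}\label{eq:BW}
\sum_{u,v\ge1}r(u)r(v)\frac{\gcd(u,v)}{\sqrt{uv}}\ll\eta^{1/2}N^3(\log N)^b .
\end{equation}
Second, given $n$ points in the plane and $2\le j\le\sqrt n$, there are $O(n^2/j^3)$ lines containing at least $j$ of them (Szemer\'edi and Trotter \cite{ST}). Third, if a lattice $\Gamma$ of rank $s$ contains $s$ independent vectors of length at most $\rho$, then $\det\Gamma\le\rho^s$, and $\Gamma$ has $O(\rho^s/\det\Gamma)$ vectors of length $O(\rho)$.

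\paragraph{Linear relations in $A$.}
Let $V\subset\RR^m$ be a rational subspace of dimension $s$. Its height $\hgt V$ is the determinant of the lattice $V\cap\ZZ^m$, which equals that of $V^\perp\cap\ZZ^m$ (see \cite{Sch}). Put
\[
\nu(V):=N^{-s-1}\#\{a_0,\dots,a_m\text{ distinct}:(a_1-a_0,\dots,a_m-a_0)\in V\}.
\]
Let $\Sigma_{m,s}(H)$ be the sum of $\nu(V)$ over all such $V$ with $\hgt V\le H$.

\begin{lemma}\label{L:count}
For $1\le s<m\le d+1$ and $H\ge1$ we have
\[
\Sigma_{m,s}(H)\ll H^{\max(m-1,2)}(\log HN)^b\Big(\eta^c+\frac HN\Big).
\]
If $s=1$, the term $H/N$ can be omitted.
\end{lemma}

\noindent\emph{Proof.} By H\"older's inequality, a linear equation in three variables with non-zero integer coefficients has at most
\begin{equation}\label{eq:three}
\int_0^1|\widehat A|^3\le(N\,E(A))^{1/2}=\eta^{1/2}N^2
\end{equation}
solutions in $A$.

\medskip\noindent\emph{Case 1: $s=m-1$.} Each $V$ corresponds to an equation $\sum_{i=0}^mh_ia_i=0$ with integers $|h_i|\le mH$ and $\sum h_i=0$. Let $n$ be the number of non-zero coefficients. As the $a_i$ are distinct, only $n\ge3$ matters. By \eqref{eq:three}, the equations with $n=3$ contribute $O(H^2\eta^{1/2})$. This settles $m=2$. For $4\le n\le m+1$ put
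\[
\Phi(x,y):=\sum_{0<|h|\le mH}\widehat A(hx)e(hy),\qquad U(x):=\sum_{0<|h|\le mH}|\widehat A(hx)|^2 .
\]
Then $|\Phi|\ll HN$, $|\Phi|^2\ll HU$ and $\int_0^1|\Phi|^2dy=U$. So the contribution of $n$ is
\[
\ll N^{1-n}\int_0^1\!\!\int_0^1|\Phi|^n\ll H^{n-3}N^{-3}\int_0^1U^2 .
\]
The last integral counts the solutions of $hu=h'v$ with weight $r(u)r(v)$. For $u,v\ne0$ there are $O(H\gcd(u,v)/\sqrt{|uv|})$ pairs $(h,h')$. By \eqref{eq:BW}, the integral is $\ll H^2N^2+H\eta^{1/2}N^3(\log N)^b$, as required.

\medskip\noindent\emph{Case 2: $m=3$, $s=1$.} We may assume that $H$ is an integer. Put $\eps:=\eta^{1/68}$ and $R:=\lceil12/\eps\rceil$. By \eqref{eq:three}, every line has $\nu(V)\le\eta^{1/2}$. Hence $\Sigma_{3,1}(H)\ll H^3\eta^{1/2}$, which suffices for $H<R$. Let $H\ge R$.

Let $I(H)$ be the number of $(a,a',a'',h,h')$ with $a',a''\ne a$, $0<|h|,|h'|\le H$ and $h'(a'-a)=h(a''-a)$. We claim that
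\begin{equation}\label{eq:I}
I(H)\ll HN^2\log2H .
\end{equation}
There are $O(HN^2)$ solutions with $h=h'$. Any other solution, together with any integer $|w|\le H$, gives three distinct collinear points $(w,a)$, $(w+h,a')$, $(w+h',a'')$ of the grid $\{-2H,\dots,2H\}\times A$. Their line is neither horizontal nor vertical, so it contains at most $\min(4H+1,N)$ points of the grid. By the Szemer\'edi--Trotter theorem and a dyadic decomposition, there are $O(H^2N^2\log2H)$ such triples. This proves \eqref{eq:I}.

For an integer $t\ge1$ let $n(a,t):=\#\{0<|h|\le H:a+th\in A\}$, and let $\mathcal R$ be the set of pairs $(a,t)$ with $n(a,t)>\eps H$. Since $\sum n(a,t)^2\le I(H)$, we have
\begin{equation}\label{eq:rich}
N^2\Sigma_{3,1}(H)\le\sum_{a,t}n(a,t)^3\le\eps HI(H)+8H^3|\mathcal R|.
\end{equation}

Call a pair $(a,a')$ of distinct elements of $A$ \emph{special} if $j(a''-a)=j'(a'-a)$ for some $a''\in A$ and some integers $0<j<j'\le R$. By \eqref{eq:three}, there are at most $R^2\eta^{1/2}N^2$ special pairs. Let $K$ be a large constant multiple of $\eps^{-3}\log2H$. Call $h\in\{1,\dots,H\}$ a \emph{step} of $(a,t)$ if $(a,a+th)$ is special and $h$ has at most $K$ divisors.

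Fix $(a,t)\in\mathcal R$ and put $\mathcal W:=\{|w|\le H:a+tw\in A\}$. For each positive integer $q\le H/R$, cover $\{-H,\dots,H\}$ by at most $3H/R\le\eps H/4$ disjoint progressions of length $R$ and difference $q$. At least $\eps H/2$ elements $w\in\mathcal W$ are followed in their progression by two further elements $w+jq<w+j'q$ of $\mathcal W$. With $h=jq$, the pair $(a+tw,a+tw+th)$ is then special. A given $(w,h)$ arises from at most $R$ values of $q$, so we obtain $\gg\eps^3H^2$ pairs $(w,h)$. Only $O(H^2K^{-1}\log2H)$ of them have an $h$ with more than $K$ divisors.

Hence, for $\gg\eps^3H$ values of $w$, the pair $(a+tw,t)$ belongs to the set $\mathcal T$ of pairs with at least $c\eps^3H$ steps. An element of $\mathcal T$ arises in this way from at most $2H+1$ elements of $\mathcal R$. Therefore $|\mathcal T|\gg\eps^3|\mathcal R|$.

Now count the tuples $(a,t,t',h_0,h_1,h_2,h_3)$ such that $(a,t),(a,t')\in\mathcal T$, the numbers $h_0,h_1$ are steps of $(a,t)$, the numbers $h_2,h_3$ are steps of $(a,t')$, and $th_1=t'h_2$. By Cauchy--Schwarz over the special pairs $(a,a+th_1)$, their number is
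\[
\gg(\eps^3H)^2\,\frac{(\eps^3H|\mathcal T|)^2}{R^2\eta^{1/2}N^2}.
\]
On the other hand, $(a,a+th_0,a+t'h_3,h_0h_2,h_1h_3)$ is counted by $I(H^2)$, and it determines the tuple up to $K^4$ choices. By \eqref{eq:I} we get $|\mathcal T|^2\ll\eps^{-26}\eta^{1/2}N^4H^{-2}(\log2H)^5$. Thus $|\mathcal R|\ll\eps N^2H^{-1}(\log2H)^3$, and \eqref{eq:rich} gives $\Sigma_{3,1}(H)\ll\eps H^2(\log2H)^3$.

\medskip\noindent\emph{Case 3: $m\ge4$, $s\le m-2$.} We use induction on $m$. Choose $s$ coordinates for which the corresponding minor of a basis of $V$ has maximal absolute value, and delete one of the other coordinates. This maps $V$ bijectively onto some $V'\subset\RR^{m-1}$, and $\nu(V)\le\nu(V')$. By Cramer's rule, the deleted coordinate is a rational linear form $\phi$ on $V'$ of norm $O(1)$.

Let $\Gamma:=V'\cap\ZZ^{m-1}$, and let $q\ge1$ be minimal with $q\phi$ in the dual lattice $\Gamma^*$. The image of $V\cap\ZZ^m$ has index $q$ in $\Gamma$, so $\hgt V\ge q\hgt V'$. The lattice $\Gamma^*$ has determinant $1/\hgt V'$ and contains the coordinate forms, which have norm at most $1$. Given $V'$ and $q$, there are therefore $O(q^s\hgt V')$ choices of $\phi$. It follows that
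\[
\Sigma_{m,s}(H)\ll\sum_{q\le H}q^s\,\frac Hq\,\Sigma_{m-1,s}(H/q).
\]
Since $\sum_{q\le H}q^{s-m+1}\ll\log2H$, the induction is complete. \hfill$\square$

\paragraph{Points in small convex sets.}
For a tuple $\bD=(D_1,\dots,D_k)$ of measurable subsets of $\TT^d$, define the following functions of $\ba$:
\begin{gather*}
M(\bD):=\int_{\TT^d}\#\{a_1,\dots,a_k\text{ distinct}:a_i\ba+\bb\in D_i\text{ for all }i\}\,d\bb,\\
\Delta(\bD):=M(\bD)-\prod_iv(D_i),\qquad\text{where } v(D):=N\vol D .
\end{gather*}
Note that $\Delta=0$ for $k=0,1$. We write $\|\cdot\|_1$ for the $L^1$-norm in $\ba$.

Call $D$ \emph{$L$-admissible} if $D=\gamma+\delta B$, where $B\subset[-L,L]^d$ is convex and $\gamma\in\TT^d$ has finite order at most $L$. Consider the two estimates
\[
(\mathrm A_k)\quad\Big|\int\Delta(\bD)\,d\ba\Big|\le\frac1L,\qquad\qquad
(\mathrm B_k)\quad\|\Delta(\bD)\|_1\le\frac1L .
\]
We say that one of them \emph{holds} if there is a constant $b$ such that it is true for all $A$ and $L\ge2$ with $\eta\le(L\log N)^{-b}$, and for all $L$-admissible $D_1,\dots,D_k$.

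We always take $b\ge2d$. Then $\eta\ge1/N$ gives $2\delta L<1$, so that $v(\gamma+\delta B)=\vol B$. On enlarging $b$ we may replace $L$ by any fixed power of $L$. Hence it suffices to verify either estimate for large $L$, and with $O(1/L)$ in place of $1/L$.

\begin{lemma}\label{L:mean}
$(\mathrm A_k)$ holds for all $k\le d+2$, and $(\mathrm B_2)$ holds.
\end{lemma}

\noindent\emph{Proof.} Let $D_i=\gamma_i+\delta B_i$. For a compactly supported function $F$ on $(\RR^d)^k$ put
\begin{equation}\label{eq:MF}
M_F:=\int_{\TT^d}\sum_{a_i\text{ distinct}}\ \sum_{p_i\in\ZZ^d}F\Big(\big(\delta^{-1}(a_i\ba+\bb-\gamma_i+p_i)\big)_{i\le k}\Big)\,d\bb .
\end{equation}
Let $J:=d^2+d+1$. By convexity and mollification, the indicator of $B_1\times\dots\times B_k$ lies between smooth functions $F_\pm$ with $\int(F_+-F_-)\ll1/L$ and $|\widehat F_\pm(\xi)|\ll L^{O(1)}(1+|\xi|)^{-J}$. It is therefore enough to take $F$ with $|\widehat F(\xi)|\le(1+|\xi|)^{-J}$, and to bound the mean of $M_F-\int F$, and for $k=2$ its $L^2$-norm, by $O(\eta^c(\log N)^b)$.

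Poisson summation gives
\[
M_F=N^{-k}\sum_{a_i\text{ distinct}}\ \sum_{\substack{h_i\in\ZZ^d\\h_1+\dots+h_k=0}}\widehat F(\delta h_1,\dots,\delta h_k)\,e\Big(\sum_ih_i\cdot(a_i\ba-\gamma_i)\Big).
\]
The terms with all $h_i=0$ give $\int F+O(1/N)$. Put $m:=k-1$, and let $h$ be the $d\times m$ matrix with columns $h_1,\dots,h_m$. A term with $h\ne0$ survives integration in $\ba$ only if $(a_i-a_k)_{i\le m}\in V:=\ker h$. In that case $1\le s:=\dim V<m$.

Let $T\ge1$ and $H_s:=(T/\delta)^{m-s}$. The rows of $h$ lie in $V^\perp\cap\ZZ^m$ and span $V^\perp$. So the number of $h$ with kernel $V$ and $|h|\le T/\delta$ is $O((H_s/\hgt V)^d)$, and it is zero unless $\hgt V\le H_s$. For $s\ge2$ we have $m-s\le d-1$, whence $H_s/N\le T^d\eta^{1/d}$. Also $\max(m-1,2)\le d$. By Lemma \ref{L:count}, applied to dyadic ranges of the height, the number of surviving terms with $0<|h|\le T/\delta$ is
\[
\ll N^kT^{d^2}\sum_{s}\sum_{\substack{\dim V=s\\ \hgt V\le H_s}}\frac{\nu(V)}{(\hgt V)^d}\ll N^kT^{d^2+d}\eta^c(\log TN)^b .
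\]
Summing over $T=1,2,4,\dots$ with weights $T^{-J}$ proves $(\mathrm A_k)$.

For $k=2$, the terms with $h_1\ne0$ have squared $L^2$-norm at most
\[
N^{-4}\sum_{u,v\ne0}r(u)r(v)\sum_{\substack{h,h'\in\ZZ^d\\uh=vh'\ne0}}(1+\delta|h|)^{-J}(1+\delta|h'|)^{-J}.
\]
Here $(h,h')=(vn,un)/\gcd(u,v)$ with $n\in\ZZ^d\setminus\{0\}$. The inner sum is thus $\ll N(\gcd(u,v)/\max(|u|,|v|))^d$, and \eqref{eq:BW} gives $(\mathrm B_2)$. \hfill$\square$

\paragraph{The induction on the order.}

\begin{lemma}\label{L:ind}
If $d\ge3$, then $(\mathrm B_k)$ holds for all $k\le k_d$.
\end{lemma}

\noindent\emph{Proof.} Let $3\le k\le k_d$, and assume the claim for all smaller orders. Put $j:=1$ if $k\le d+1$, and $j:=2$ if $k=d+2$. With $m:=k-j$ we have
\begin{equation}\label{eq:jm}
j+1\le m\le d,\qquad j+1<d .
\end{equation}
Let $L$ be large, let $D_i=\gamma_i+\delta B_i$ be $L$-admissible, and choose $1\le Q\le L^k$ with $Q\gamma_i=0$ for all $i$. Set
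\[
Y:=L^{dk+1},\qquad P:=Y^{10d^3},\qquad \sigma:=(3L)^d/P,\qquad L_*:=P^{2k+d}.
\]
We assume $\eta\le(L\log N)^{-b}$, with $b$ so large that $\delta\le L_*^{-2}$ and that $(\mathrm A_k)$ and $(\mathrm B_l)$, $l<k$, apply with the parameter $L_*$. All sets to which we apply them below are $L_*$-admissible. We must show that $\|\Delta(\bD)\|_1\ll1/L$.

\medskip\noindent\emph{Step 1: pulling back.} Let $q\in[P,2P]$ be prime, so that $q\nmid Q$. The sublattices of $\ZZ^d$ of index $q$ are
\[
\Lambda_t:=\{z:t\cdot z\equiv0\bmod q\},\qquad t\in\FF_q^d\setminus\{0\}.
\]
By reduction theory, each of them has a basis whose lengths have product $O(q)$. For each lattice fix one matrix $g$ having such a basis as its columns, and let $\cG_q$ be the set of these matrices. The union $\cG$ of all $\cG_q$ satisfies $P^d/\log P\ll|\cG|\ll P^d$.

A matrix $g\in\cG_q$ acts on $\TT^d$ as a measure-preserving endomorphism, with a kernel $K_g$ of order $q$. There is a unique point $\gamma_i^g$ with $g\gamma_i^g=\gamma_i$ and $Q\gamma_i^g=0$, and it depends only on $g\bmod Q$. Put $D_i^g:=\gamma_i^g+\delta g^{-1}B_i$. Then $v(D_i^g)=v(D_i)/q$, and the preimage of $D_i$ is the disjoint union of the sets $\kappa+D_i^g$ with $\kappa\in K_g$. For $\bk=(\kappa_1,\dots,\kappa_j)\in K_g^j$ put
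\[
\bD^g_{\bk}:=(D_1^g,\dots,D_m^g,\ \kappa_1+D^g_{m+1},\dots,\kappa_j+D_k^g).
\]
We claim that every measurable $G:\TT^d\to[0,1]$ satisfies
\begin{equation}\label{eq:cover}
\Big(1-\frac1q\Big)\int G(\ba)M(\bD)\,d\ba\le\frac{q^m}{|\cG_q|}\sum_{g\in\cG_q}\sum_{\bk\in K_g^j}\int G(g\ba)M(\bD^g_{\bk})\,d\ba .
\end{equation}

Fix $\ba,\bb$ and distinct $a_1,\dots,a_k$ with $a_i\ba+\bb\in D_i$ for all $i$. Among the $q^2$ pairs $(\ba',\bb')$ with $g\ba'=\ba$ and $g\bb'=\bb$, let $\pi_g$ be the proportion for which $a_i\ba'+\bb'\in D_i^g$ for all $i\le m$. Since $g$ preserves the measure, \eqref{eq:cover} follows once the average of $\pi_g$ over $\cG_q$ is at least $q^{-m}(1-1/q)$.

Lift $\ba,\bb$ to $\RR^d$ and write $a_i\ba+\bb\in z_i/Q+\delta B_i$, where $z_i\in\ZZ^d$ and $z_i/Q$ represents $\gamma_i$. If $g\ZZ^d=\Lambda_t$, the pairs in question are $\ba'=g^{-1}(\ba+n)$, $\bb'=g^{-1}(\bb+n')$ with $n,n'\in\ZZ^d/\Lambda_t$. The condition $a_i\ba'+\bb'\in D_i^g$ says that $Qg^{-1}(z_i/Q+a_in+n')\in\ZZ^d$. Equivalently,
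\[
t\cdot z_i+a_iy+y'\equiv0\pmod q,
\]
where $y:=Qt\cdot n$ and $y':=Qt\cdot n'$ run through $\FF_q$. These $m$ homogeneous equations have at least $q^{d+2-m}$ solutions $(t,y,y')$, and at most $q$ of them have $t=0$. As $m\le d$, the average of $\pi_g$ is at least $(q^{d+2-m}-q)/q^{d+2}\ge q^{-m}(1-1/q)$. This proves \eqref{eq:cover}.

Take $G$ to be the indicator of $\{\Delta(\bD)>0\}$. The main terms on the right of \eqref{eq:cover} add up to $\prod_iv(D_i)\int G$. Moreover, $\|\Delta\|_1=2\int G\Delta-\int\Delta$ for $\Delta=\Delta(\bD)$. Using $(\mathrm A_k)$ and averaging over $q$ with weights $|\cG_q|/|\cG|$, we obtain
\begin{equation}\label{eq:reduce}
\|\Delta(\bD)\|_1\ll\frac1L+\frac{P^m}{|\cG|}\sum_{g\in\cG}\sum_{\bk\in K_g^j}\|\Delta(\bD^g_{\bk})\|_1 .
\end{equation}

\medskip\noindent\emph{Step 2: grouping the matrices.} By $(\mathrm A_k)$, every norm on the right of \eqref{eq:reduce} is $O(\sigma^k)$. Since $(P\sigma)^k/Y\ll1/L$, we may discard a proportion $O(1/Y)$ of the pairs $(g,\bk)$. We first discard those for which $\bk$ has a zero entry or two equal entries.

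Put $u_g:=P^{1/d}g^{-1}$. By Cramer's rule, $|g^{-1}|$ is at most a constant times the reciprocal length of the shortest column of $g$. In particular $|g^{-1}|\ll1$. If $|u_g|>Y$, then $g\ZZ^d$ contains a non-zero vector of length $O(P^{1/d}/Y)$. There are $O(P/Y^d)$ such integer vectors, and each lies in a proportion at most $1/q$ of the lattices of index $q$. So we may also discard all $g$ with $|u_g|>Y$.

Divide the remaining matrices into
\[
n_0\ll(QY^{2d+2})^{d^2}\le P^{1/3}
\]
classes, such that $g\equiv g'\bmod Q$ and $|u_g-u_{g'}|\le Y^{-2d-1}$ within each class. Fix a class $\mathcal C$.

Distinct members of $\mathcal C$ have distinct kernels. Indeed, if $K_g=K_{g'}$, then $g'g^{-1}-I=u_{g'}^{-1}(u_g-u_{g'})$ is an integer matrix. From $|\det u_{g'}|\ge1/2$ we get $|u_{g'}^{-1}|\le2Y^{d-1}$. The integer matrix thus has norm less than $1$, and $g=g'$. Since the kernels have prime order, it follows that
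\begin{equation}\label{eq:kernels}
K_g\cap K_{g'}=\{0\}\qquad\text{for distinct }g,g'\in\mathcal C .
\end{equation}

Let $B_i'$ be the convex hull of $\bigcup_{g\in\mathcal C}u_gB_i$. The set $S_i:=\gamma_i^g+\delta P^{-1/d}B_i'$ does not depend on $g\in\mathcal C$, and it contains every $D_i^g$. Also $B_i'$ lies within distance $O(LY^{-2d-1})$ of the convex set $u_gB_i$, which has diameter $O(YL)$. Hence
\[
0\le v(S_i)-v(D_i^g)\ll\frac1{YP},\qquad v(S_i)\le\sigma .
\]
Put $\bS_{\bk}:=(S_1,\dots,S_m,\kappa_1+S_{m+1},\dots,\kappa_j+S_k)$. We have $M(\bS_{\bk})\ge M(\bD^g_{\bk})$, so $(\mathrm A_k)$ gives $\|\Delta(\bS_{\bk})-\Delta(\bD^g_{\bk})\|_1\ll\sigma^k/Y$. We may therefore replace $\bD^g_{\bk}$ by $\bS_{\bk}$ in \eqref{eq:reduce}.

Finally, if $\kappa\ne\kappa'$ lie in $\bigcup_{g\in\mathcal C}K_g$, then
\begin{equation}\label{eq:disjoint}
(\kappa+S_i)\cap(\kappa'+S_{i'})=\emptyset\qquad\text{for all }i,i' .
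\end{equation}
Indeed, the order of $\kappa-\kappa'$ is coprime to $Q$. So $\kappa-\kappa'+\gamma_i^g-\gamma_{i'}^g$ is a non-zero point of order at most $4P^2Q$, whereas $S_i$ lies within $O(\delta YL)$ of $\gamma_i^g$.

\medskip\noindent\emph{Step 3: a Bessel-type inequality.} Let $\cK$ be the set of all $\bk\in\bigcup_{g\in\mathcal C}K_g^j$ with distinct non-zero entries. By \eqref{eq:kernels}, any entry of $\bk$ determines $g$. We show that
\begin{equation}\label{eq:bessel}
\sum_{\bk\in\cK}\|\Delta(\bS_{\bk})\|_1\ll|\cK|\sigma^{k+1}+\big(|\cK|(P\sigma)^j\sigma^{2m-1}\big)^{1/2}.
\end{equation}

Put $p:=m-j-1\ge0$, so that $p+2j=k-1$. For fixed $\ba$, let $\mu$ be the product of counting measure and Lebesgue measure on
\[
\{(a_1,\dots,a_p,\bb):a_i\text{ distinct},\ a_i\ba+\bb\in S_i\text{ for }i\le p\}.
\]
On this space, let $W$ be the number of $(a_{p+1},\dots,a_m)$ such that $a_1,\dots,a_m$ are distinct and $a_i\ba+\bb\in S_i$ for all $i\le m$. Further put
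\begin{gather*}
W^*:=\min(W,(j+1)!),\qquad w:=\prod_{l=1}^jv(S_{m+l})\le\sigma^j,\\
X_{\bk}:=\prod_{l=1}^j\#\{a:a\ba+\bb\in\kappa_l+S_{m+l}\},\qquad Z_{\bk}:=X_{\bk}-w .
\end{gather*}
We have $\int W\,d\mu=M(S_1,\dots,S_m)$. By \eqref{eq:disjoint}, $M(\bS_{\bk})=\int WX_{\bk}\,d\mu\ge\int W^*X_{\bk}\,d\mu$. Therefore
\begin{equation}\label{eq:lower}
\Delta(\bS_{\bk})\ge\int W^*Z_{\bk}\,d\mu+w\,\Delta(S_1,\dots,S_m)-w\int(W-W^*)\,d\mu .
\end{equation}

If $W>(j+1)!$, then at least $j+2$ elements $a\notin\{a_1,\dots,a_p\}$ have $a\ba+\bb\in S_{p+1}\cup\dots\cup S_m$. Every tuple counted by $W$ then leaves one of them unused. Hence
\[
\int(W-W^*)\,d\mu\le\sum_{i=p+1}^mM(S_1,\dots,S_m,S_i).
\]
The right side has mean $O(\sigma^{m+1})$, because $m+1\le k$. So the last two terms of \eqref{eq:lower} have $L^1$-norm $O(\sigma^{k+1})$. By $(\mathrm A_k)$, the integrals of the positive and the negative part of $\Delta(\bS_{\bk})$ differ by at most $1/L_*$. The lower bound \eqref{eq:lower} thus yields
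\[
\|\Delta(\bS_{\bk})\|_1\ll\sigma^{k+1}+\Big\|\int W^*Z_{\bk}\,d\mu\Big\|_1 .
\]
For each $\ba$ we can choose signs with $\sum_{\bk}|\int W^*Z_{\bk}\,d\mu|=\int W^*\sum_{\bk}\pm Z_{\bk}\,d\mu$. We apply Cauchy--Schwarz in $\mu$ and then in $\ba$. Since $(W^*)^2\ll W$, this gives
\begin{equation}\label{eq:CS}
\sum_{\bk\in\cK}\Big\|\int W^*Z_{\bk}\,d\mu\Big\|_1\ll\sigma^{m/2}\bigg(\sum_{\bk,\bk'\in\cK}\Big\|\int Z_{\bk}Z_{\bk'}\,d\mu\Big\|_1\bigg)^{1/2}.
\end{equation}

Suppose first that $\bk$ and $\bk'$ have no entry in common. By \eqref{eq:disjoint}, the $\mu$-integrals of $X_{\bk}X_{\bk'}$, $X_{\bk}$, $X_{\bk'}$ and $1$ are functions $M(\cdot)$ of order at most $p+2j=k-1$. Their main terms cancel in $\int Z_{\bk}Z_{\bk'}\,d\mu$. By the induction hypothesis, the corresponding norm is $O(1/L_*)$.

Suppose next that they have exactly $n\ge1$ entries in common. In the product $X_{\bk}X_{\bk'}$, at most $n$ of the elements $a$ counted by the first factor can be repeated in the second. So $\int X_{\bk}X_{\bk'}\,d\mu$ is at most a sum of $O(1)$ functions $M(\cdot)$, of orders between $k-1-n$ and $k-1$, formed from translates of the $S_i$. As $|Z_{\bk}Z_{\bk'}|\le(X_{\bk}+w)(X_{\bk'}+w)$, the corresponding norm is $O(\sigma^{k-1-n})$. For given $\bk$ there are only $O(P^{j-n})$ such $\bk'$, by \eqref{eq:kernels}.

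Since $|\cK|\ll P^{j+d}$ and $P\sigma\ge1$, the double sum in \eqref{eq:CS} is
\[
\ll\frac{|\cK|^2}{L_*}+|\cK|\sum_{n=1}^jP^{j-n}\sigma^{k-1-n}\ll|\cK|(P\sigma)^j\sigma^{m-1}.
\]
This proves \eqref{eq:bessel}.

\medskip\noindent\emph{Step 4: summing over the classes.} We insert \eqref{eq:bessel} into \eqref{eq:reduce}, using $|\cK|\ll P^j|\mathcal C|$ and $\sum_{\mathcal C}|\mathcal C|^{1/2}\le(n_0|\cG|)^{1/2}$. The result is
\[
\|\Delta(\bD)\|_1\ll\frac1L+(P\sigma)^k\bigg(\sigma+\Big(\frac{n_0P^{j+1}}{|\cG|}\Big)^{1/2}\bigg).
\]
By \eqref{eq:jm}, we have $n_0P^{j+1}/|\cG|\ll P^{-2/3}\log P$. As $(P\sigma)^k\ll L^{dk}$, the right side is $O(1/L)$. \hfill$\square$

\paragraph{Conclusion.}
Let $b$ be admissible in $(\mathrm B_k)$ for all $k\le k_d$. Put $C_0:=2b$ and $L:=\eta^{-1/(2b)}$. The hypothesis of the theorem gives $L\ge\log N$, and hence $\eta\le(L\log N)^{-b}$. The claim is trivial for bounded $N$, so we may assume that $L$ is large in terms of $f$.

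Fix a Lipschitz function $\psi$ on $\RR^d$ with compact support and integral $1$, and put
\[
F(z_1,\dots,z_k):=f(z_1-z_k,\dots,z_{k-1}-z_k)\,\psi(z_k).
\]
Then $\int F=\int f$. Unfolding \eqref{eq:MF} with all $\gamma_i=0$ gives $M_F=R_{k,N}(f,\ba)$. Bound $F$ from above and below by step functions on $O_f(\eps^{-dk})$ cubes of side $\eps$, and apply $(\mathrm B_k)$ to each cube. This gives
\[
\Big\|M_F-\int F\Big\|_1\ll_f\eps+\eps^{-dk}/L .
\]
The choice $\eps:=L^{-1/(dk+1)}$ completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{TH:sharp}}\label{S:sharp}

As in earlier constructions in this subject (see, e.g., \cite{ALT}), we use unions of arithmetic progressions. Given lengths $\ell_1,\ell_2,\dots$, choose positive integers with $t_{i+1}>4\ell_it_i$. Let $(a_n)$ enumerate the union of the sets $\Pi_i:=\{t_i,2t_i,\dots,\ell_it_i\}$.

In a solution of $x_1+x_2=x_3+x_4$ in this union, the terms from each $\Pi_i$ have the same sum on both sides. This is seen by descending from the largest index that occurs. So either all four terms lie in one progression, or $\{x_1,x_2\}=\{x_3,x_4\}$. Hence
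\begin{equation}\label{eq:energy}
E(A_N)\le2N^2+\sum_{i:\ \Pi_i\cap A_N\ne\emptyset}\ell_i^3 .
\end{equation}

Take $\ell_i:=i$. The largest $n$ with $\Pi_n\subset A_N$ satisfies $n\asymp\sqrt N$, so $E(A_N)=O(N^2)$. For $0<s<1/4$, let $0\le f\le1$ be Lipschitz, equal to $1$ on $[-s,s]^{d(k-1)}$ and supported in $[-2s,2s]^{d(k-1)}$. If $\|t_i\ba\|_\infty\le sN^{-1/d}/i$, then every $k$-tuple of distinct elements of $\Pi_i$ has weight at least $1$. Thus, for large $N$,
\[
\int_{\TT^d}R_{k,N}(f,\ba)\,d\ba\gg\frac1N\sum_{n/2<i\le n}i^k\,\frac{s^d}{Ni^d}\gg s^dn^{k-d-3}\ge s^d ,
\]
with constants depending only on $d$ and $k$. Since $\int f\le(4s)^{d(k-1)}$, a sufficiently small $s$ gives the claim. \hfill$\square$

\section{Proof of Theorem \ref{TH:C}}

Here implied constants depend on $d$ and $k$. Put $\omega:=(k-1)/(d+1)$. We carry out the construction of Section \ref{S:sharp} in stages, indexed by all sufficiently large $n$. Stage $n$ consists of $\lceil n^\omega\rceil$ progressions of length $\ell:=\lfloor2^nn^{-\omega}\rfloor$. The number $N_n$ of terms up to the end of this stage is $\asymp2^n$, and \eqref{eq:energy} gives $E(A_N)\ll N^3(\log N)^{-2\omega}$.

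Let $T:=\lceil(n\log n)^{1/(d+1)}\rceil$, $y:=\ell/T$ and $\rho:=N_n^{-1/d}/T$. Let $U_n$ be the union of the sets $\{\bx\in\TT^d:\|q\bx\|_\infty\le\rho\}$ over the integers $q\in(y/2,y]$. Each of these sets has measure $(2\rho)^d$, and those belonging to $q$ and $q'$ intersect in measure $O(\rho^{2d}+(\rho\gcd(q,q')/y)^d)$. We have $y\rho^d\le1$ and
\[
\sum_{q,q'\le y}\Big(\frac{\gcd(q,q')}y\Big)^d\le\sum_{l\le y}\Big(\frac yl\Big)^2\Big(\frac ly\Big)^d\le y .
\]
By Cauchy--Schwarz, it follows that
\[
\vol U_n\gg y\rho^d\gg\frac{n^{-\omega}}{n\log n}.
\]

For a progression $\Pi_i$ of stage $n$ let $\mathcal E_i:=\{\ba:t_i\ba\in U_n\}$. Then $\sum_i\vol\mathcal E_i=\infty$. The sets $U_n$ do not depend on the $t_i$. By Fej\'er's lemma, we can therefore choose each $t_i$ so large that
\[
\vol(\mathcal E_i\cap\mathcal E_{i'})\le(1+1/i)\vol\mathcal E_i\,\vol\mathcal E_{i'}\qquad\text{for all }i'<i .
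\]
Then $\sum_{i,i'\le I}\vol(\mathcal E_i\cap\mathcal E_{i'})\le(1+o(1))(\sum_{i\le I}\vol\mathcal E_i)^2$ as $I\to\infty$. By the second moment form of the Borel--Cantelli lemma, almost every $\ba$ lies in infinitely many $\mathcal E_i$.

Let $\ba\in\mathcal E_i$, say $\|qt_i\ba\|_\infty\le\rho$ with $q\le y$. The set $\Pi_i$ contains at least $\ell/(2T)$ disjoint progressions of length $T$ and difference $qt_i$. Each of them gives $T$ points at mutual distance at most $N_n^{-1/d}$. If $f\ge0$ equals $1$ on $[-1,1]^{d(k-1)}$, we obtain
\[
R_{k,N_n}(f,\ba)\gg\frac{\ell\,T^{k-1}}{N_n}\gg(\log n)^\omega .
\]
Hence $\limsup_NR_{k,N}(f,\ba)=\infty$ for almost all $\ba$. \hfill$\square$

\end{document}
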